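\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Optimal rates and general consistency of archetypal analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Archetypal analysis fits a polytope with $k$ vertices inside the convex hull of a sample of size $N$. Osting, Wang, Xu and Zosso proved that it is consistent for compactly supported distributions. Under an $\alpha$-cap condition with $\alpha\ge2$, they bounded its excess objective value by $(\log N/N)^{1/\alpha}$. We determine the optimal rate for every $\alpha>0$, for $k\ge2$ and in dimension at least two. It is $N^{-1/\max(\alpha,2)}$. Archetypal analysis attains it, and our upper and lower bounds match at every confidence level. For the uniform distribution on a disk and $k\ge3$, we show that the excess has the exact order $N^{-2/3-1/(6k)}$. Finally, we prove that the method is consistent for every square-integrable distribution, with no penalty and no condition on the support. When the support is the whole space and $k$ is at most the dimension, the archetype polytope converges to a principal component subspace, provided that this subspace is unique.
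\end{abstract}

\section{Introduction}
Let $x_1,x_2,\ldots$ be iid samples from a probability measure $\mu$ on $\R^d$. Write $\mu_N$ for the empirical measure of the first $N$ samples, $K_N$ for their convex hull, and $K$ for the closed convex hull of $\supp\mu$. A \emph{pointset} is a collection $A=\{a_\ell\}_{\ell\in[k]}$ of $k$ points of $\R^d$, with repetitions allowed, where $[k]=\{1,\ldots,k\}$. For a probability measure $\nu$, put
\[
f_A(x)=\dist(x,\co A),\qquad F_\nu(A)=\Big(\int f_A^2\,d\nu\Big)^{1/2}.
\]
\emph{Archetypal analysis} returns a solution $A_N$ of
\begin{equation}\label{e:aa}
\min_{A\subset K_N}F_{\mu_N}(A).
\end{equation}
Our results hold for any measurable choice of $A_N$. We measure its quality by the \emph{excess}
\[
\cE_N=F_\mu(A_N)-F_\mu^\star\ge0,\qquad F_\mu^\star=\inf_{A\subset K}F_\mu(A),
\]
and we compare pointsets in the metric $d_{2,\infty}(A,B)=\min_\sigma\max_\ell|a_{\sigma(\ell)}-b_\ell|$, where $\sigma$ ranges over the permutations of $[k]$.

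The method is due to Cutler and Breiman \cite{CB}, and \cite{survey} surveys its variants and applications. Its large-sample theory was begun by Osting, Wang, Xu and Zosso \cite{OWXZ}. For compactly supported $\mu$, they showed that a subsequence of $A_N$ converges almost surely to a minimizer of $F_\mu$, and they bounded $\cE_N$ under a condition on the mass near the boundary of $K$. For unbounded supports, they added a penalty to \eqref{e:aa} in order to obtain a limit.

This paper answers two questions left by that work. \emph{What is the best possible rate for $\cE_N$? Is \eqref{e:aa} itself consistent when the support is unbounded?}

\subsection{Rates for measures with compact support}
Suppose that $\supp\mu$ has diameter at most $D$. The cap of height $\e$ in the unit direction $u$ is
\[
C(u,\e)=\{x\in K:\ip xu\ge\max_{z\in K}\ip zu-\e\}.
\]

\begin{defin}
For $0<p\le1$, let $\omega(p)$ be the least $\e\ge0$ such that $\mu(C(u,\e))\ge p$ for all $u$. Put $\omega(p)=D$ for $p>1$. Following \cite{Brunel,OWXZ}, we say that $\mu$ satisfies the \emph{$\alpha$-cap condition} with parameters $L,\eta$ if $\mu(C(u,\e))\ge L\e^\alpha$ for all $u$ and all $\e\in(0,\eta]$. The class of such measures whose support has diameter at most $D$ is denoted by $\cM(\alpha,L,\eta,D)$.
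\end{defin}

Covering the support by finitely many small balls shows that $\omega(p)\to0$ as $p\to0$. The $\alpha$-cap condition gives $\omega(p)\le(p/L)^{1/\alpha}$ for $p\le L\eta^\alpha$.

The bound in \cite{OWXZ} is $\cE_N\lesssim(\log N/N)^{1/\alpha}$, with probability at least $1-4N^{-2}$ and with a constant depending on $\mu$. Its proof uses $\alpha\ge2$. Smaller exponents do occur for bounded densities: the uniform measure on a disk has $\alpha=3/2$. Our first theorem applies to every compactly supported measure.

\begin{thm}\label{t:upper}
There is an absolute constant $C$ with the following property. If $\supp\mu$ has diameter at most $D$, $N\ge1$ and $t\ge1$, then with probability at least $1-2e^{-t}$,
\begin{equation}\label{e:upper}
\max_{N\le n\le2N}\cE_n\le\omega\Big(\frac{2(d+\log k+t)}N\Big)+CD\sqrt{\frac{kd+t}N}.
\end{equation}
In particular, if $\mu\in\cM(\alpha,L,\eta,D)$ and $\beta=1/\max(\alpha,2)$, then
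\[
\E\,\cE_N\le C'N^{-\beta},\qquad \limsup_{N\to\infty}\Big(\frac N{\log\log N}\Big)^\beta\cE_N\le C'\quad\text{a.s.},
\]
where $C'$ depends only on $k,d,\alpha,L,\eta,D$.
\end{thm}

An \emph{estimator} is any measurable pointset-valued function $\hat A$ of $x_1,\ldots,x_N$. It need not lie in $K_N$, so we charge it for violating the constraint as well as for its objective value:
\[
\cL_\mu(A)=\big(F_\mu(A)-F_\mu^\star\big)_++\max_\ell\dist(a_\ell,K).
\]
Note that $\cL_\mu(A_N)=\cE_N$.

\begin{thm}\label{t:lower}
Let $k,d\ge2$ and $\alpha>0$. There are $c,L_0,\eta,D>0$, depending only on $k,d,\alpha$, for which \textup{(i)} and \textup{(ii)} hold.
\begin{enumerate}
\item[\textup{(i)}] Let $0<L\le L_0$ and $0<t\le cLN$. For every estimator $\hat A$ there is $\mu\in\cM(\alpha,L,\eta,D)$ with
\[
\PP\Big(\cL_\mu(\hat A)\ge c\Big(\frac t{LN}\Big)^{1/\alpha}+c\sqrt{\frac tN}\Big)\ge\frac14e^{-t}.
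\]
If $\alpha\ge d$, then $\mu$ can be taken to have a bounded density. If $\alpha=d$, this density can also be taken to be bounded below on a convex support. These bounds do not depend on $N$ or $t$.
\item[\textup{(ii)}] There is a single $\mu\in\cM(\alpha,L_0,\eta,D)$ such that $\E\,\cE_N\ge cN^{-1/\alpha}$ for all $N$, and $\limsup_N(N/\log\log N)^{1/\alpha}\cE_N>0$ almost surely.
\end{enumerate}
The dependence of the first term of \eqref{e:upper} on the dimension is also sharp:
\begin{enumerate}
\item[\textup{(iii)}] Let $\alpha>1$. There are $c',D'>0$, depending only on $k$ and $\alpha$, such that the following holds for every $d\ge4$ and all large $N$. For some $L$ with $LN$ independent of $N$, and some $\mu\in\cM(\alpha,L,1,D')$,
\[
\PP\big(\cE_N\ge c'(d/(LN))^{1/\alpha}\big)\ge1/2.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The minimax rate on $\cM(\alpha,L,\eta,D)$, with parameters as in (i), is therefore $N^{-1/\max(\alpha,2)}$. For densities bounded above and below on a convex body it is $N^{-1/d}$. Taking $t\asymp\log N$ in \eqref{e:upper} recovers the bound of \cite{OWXZ} for $\alpha\ge2$, and (i) shows that this bound is optimal at that confidence level. For $\alpha<2$, the exponent $1/\alpha$ cannot hold uniformly over the class.
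\end{rem}

An individual measure can have a faster rate. The example analyzed in \cite{OWXZ} is the uniform measure on the unit disk $\D$. The minimizers of $F_\mu$ are then the vertex sets $P_\theta$ of the inscribed regular $k$-gons, and the rate given there is $(\log N/N)^{1/2}$. The true exponent depends on $k$, and it is larger than $1/\alpha=2/3$.

\begin{thm}\label{t:disk}
Let $\mu$ be uniform on $\D$, let $k\ge3$, and put $\gamma=\frac23+\frac1{6k}$. Then
\[
\lim_{M\to\infty}\liminf_{N\to\infty}\PP\big(M^{-1}N^{-\gamma}\le\cE_N\le MN^{-\gamma}\big)=1.
\]
Moreover, $\min_\theta d_{2,\infty}(A_N,P_\theta)=O_P(N^{-\gamma/2})$.
\end{thm}

\subsection{Consistency and rates for measures with non-compact support}
Now assume only that $\int|x|^2d\mu<\infty$. This cannot be weakened, since otherwise $F_\mu(A)=\infty$ for every $A$. As observed in \cite{OWXZ}, the archetype points may escape to infinity. The remedy used there is to minimize
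\[
F_{\nu,\kappa}(A)=\Big(F_\nu(A)^2+\frac\kappa k\sum_\ell|a_\ell-\bar a|^2\Big)^{1/2},\qquad\bar a=\frac1k\sum_\ell a_\ell,
\]
with $\kappa>0$. Consistency is then proved under a condition ensuring that $K_N$ eventually contains the minimizers.

Neither the penalty nor this condition is needed if one follows the polytope instead of its vertices. For nonempty closed convex sets, write $S_n\to S$ if $\dist(x,S_n)\to\dist(x,S)$ for every $x$. This is Painlev\'e--Kuratowski convergence. Let $\mathcal P$ be the closure of $\{\co A:A\subset K\}$ for this convergence, and put $F_\mu(S)=\|\dist(\cdot,S)\|_{L^2(\mu)}$.

\begin{thm}\label{t:cons}
Let $\mu$ be square-integrable, let $\kappa\ge0$, and let $A_N$ minimize $F_{\mu_N,\kappa}$ over $A\subset K_N$. The following hold almost surely.
\begin{enumerate}
\item[\textup{(i)}] $F_{\mu,\kappa}(A_N)\to\inf_{A\subset K}F_{\mu,\kappa}(A)$.
\item[\textup{(ii)}] If $\kappa=0$, every subsequence of $\co A_N$ has a further subsequence that converges to a minimizer of $F_\mu$ on $\mathcal P$.
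\item[\textup{(iii)}] If $\kappa>0$ or $K$ is compact, the set of minimizers of $F_{\mu,\kappa}$ over $A\subset K$ is nonempty, and the $d_{2,\infty}$ distance from $A_N$ to this set tends to zero.
\end{enumerate}
\end{thm}

From now on $\kappa=0$, except in the proof of this theorem.

\begin{cor}\label{c:pca}
Let $\mu$ be square-integrable with $K=\R^d$, and let $\sigma_1\ge\cdots\ge\sigma_d$ be the eigenvalues of its covariance matrix. If $2\le k\le d$ and $\sigma_{k-1}>\sigma_k$, then $\co A_N$ converges almost surely to the affine subspace through the mean spanned by the first $k-1$ principal directions. If $k>d$, then $\co A_N\to\R^d$ almost surely.
\end{cor}

There is also a finite-sample bound. It involves the Tukey depth regions
\[
T(p)=\big\{a:\mu\{x:\ip{x-a}u\ge0\}\ge p\text{ for all unit vectors }u\big\}.
\]

\begin{thm}\label{t:unb}
Let $\mu$ be square-integrable, $R>0$, $t\ge1$ and $p=2(d+\log k+t)/N$. With probability at least $1-2e^{-t}-N\mu\{|x|>R\}$,
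\[
F_\mu(A_N)\le\inf_{A\subset T(p)}F_\mu(A)+CR\sqrt{\frac{kd+t}N}+2\Big(\int(|x|-R)_+^2\,d\mu\Big)^{1/2},
\]
where $C$ is an absolute constant.
\end{thm}

For the normal distribution, this bound gives the exact exponent.

\begin{cor}\label{c:gauss}
Let $\mu$ be standard normal and $k>d\ge2$. Let $\varrho\in(0,1)$ be the largest radius of a centered ball contained in the convex hull of $k$ points of the unit ball. Then $F_\mu(A_N)=N^{-\varrho^2/2+o_P(1)}$. For $d=2$ and $k=3$, the exponent is $-1/8$.
\end{cor}

\subsection{A brief review of related results}
To our knowledge, \cite{OWXZ} contains the only previous rate for problem \eqref{e:aa}. Later work treats fast approximate solvers \cite{HOWX} and a different objective based on the Wasserstein metric \cite{COWX}.

The rate in \cite{OWXZ} comes from Brunel's bound on the Hausdorff distance between $K_N$ and $K$ \cite{Brunel}. Brunel also showed that the logarithm in that bound is necessary. We avoid it because only $k$ fixed points have to be approximated. Lemma \ref{l:hull} below, which does this, is a form of a result of Hayakawa, Lyons and Oberhauser \cite{HLO}. We include a short proof that follows their recursion. The other ingredient of Theorem \ref{t:upper} is localized chaining, a standard technique \cite{Kol}.

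For $k$-means clustering, consistency is due to Pollard \cite{Pollard81}, and we borrow from \cite{Pollard82} the use of the Wasserstein distance to obtain uniform convergence. Our lower bound of order $N^{-1/2}$ uses nearly tied minimizers, as Bartlett, Linder and Lugosi did for $k$-means \cite{BLL}. The term $N^{-1/\alpha}$ has no counterpart there, since it comes from the random constraint. Counts of nearly regular polygons among random points appear in the theory of $U$-max statistics \cite{LM,KN,Sim}. In Theorem \ref{t:disk} the objective is itself random, which restricts the orientation of the polygon and affects the exponent.

\subsection{Outline}
Section \ref{s:compact} proves Theorems \ref{t:upper} and \ref{t:lower}. Section \ref{s:disk} treats the disk. Section \ref{s:unb} proves the results for unbounded supports, and Section \ref{s:disc} lists what remains open. The letters $c,C$ denote positive constants that may change from line to line, and $B(x,r)$ is the closed ball.

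\section{Proof of Theorems \ref{t:upper} and \ref{t:lower} for probability measures with compact support}\label{s:compact}
We start with some elementary facts. Matching convex combinations gives the first inequality below. The second holds because $f_A$ is $1$-Lipschitz:
\begin{equation}\label{e:lip}
|f_A-f_B|\le d_{2,\infty}(A,B),\qquad|F_\nu(A)-F_{\nu'}(A)|\le W_2(\nu,\nu').
\end{equation}
Here $W_2$ is the $2$-Wasserstein distance. In particular, $F_\nu$ is $1$-Lipschitz in $A$.

Call a probability vector $\lambda$ \emph{optimal for $(x,A)$} if $f_A(x)=|x-\sum_\ell\lambda_\ell a_\ell|$. Limits of optimal vectors are optimal for the limit of $(x,A)$. If $\lambda$ is optimal for $(x,A)$, expanding the square shows that, for every pointset $B$,
\begin{equation}\label{e:first}
f_A(x)^2-f_B(x)^2\ge2\sum_\ell\lambda_\ell\Big\langle x-\sum_i\lambda_ib_i,\;b_\ell-a_\ell\Big\rangle.
\end{equation}

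\subsection{The upper bound}
\begin{lem}\label{l:hull}
Let $\mu$ be any probability measure on $\R^d$, and let $a\in\R^d$, $\e\ge0$ and $p>0$. If $\mu\{x:\ip{x-a}u\ge-\e\}\ge p$ for all unit vectors $u$, then $\PP(\dist(a,K_N)>\e)\le e^{d-Np/2}$.
\end{lem}
\begin{proof}
Let $b_n$ be the point of $K_n$ nearest to $a$, and let $q_n=\PP(|a-b_n|>\e)$. Fix $n\ge2d/p$ and consider the event $E=\{|a-b_n|>\e,\ b_n=b_{n-1}\}$.

If $a\notin K_n$, then $b_n$ lies in a supporting hyperplane of $K_n$. By Carath\'eodory's theorem in that hyperplane, $b_n$ is a convex combination of at most $d$ samples. Deleting any other sample leaves the nearest point unchanged. By exchangeability, $\PP(E)\ge(1-d/n)q_n$.

Next suppose that $|a-b_{n-1}|>\e$, and let $u$ be the direction of $a-b_{n-1}$. With conditional probability at least $p$ we have $\ip{x_n-a}u\ge-\e$. In that case $\ip{x_n-b_{n-1}}u>0$, so $b_n\ne b_{n-1}$. Hence $\PP(E)\le(1-p)q_{n-1}$, and
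\[
q_n\le\frac{1-p}{1-p/2}\,q_{n-1}\le(1-p/2)q_{n-1}.
\]
There are at least $N-2d/p$ integers $n$ in $[2d/p,N]$, which gives the result.
\end{proof}

The next lemma concerns $F_\mu$ rather than $F_\mu^2$, and it needs no lower bound on $F_\mu^\star$.

\begin{lem}\label{l:erm}
Let $\mu$ be supported in a compact convex set $S$ of diameter at most $D$. Fix $r\ge0$ and $t\ge1$. With probability at least $1-e^{-t}$, the following holds for all $n\in[N,2N]$ and all pointsets $A,A'\subset S$:
\[
F_\mu(A')\le r\ \text{ and }\ F_{\mu_n}(A)\le F_{\mu_n}(A')\quad\Longrightarrow\quad F_\mu(A)\le r+CD\sqrt{\frac{kd+t}N}.
\]
The constant $C$ is absolute.
\end{lem}
\begin{proof}
Put $\sigma_s=D\sqrt{(kd+s)/N}$. We first claim that for $\rho>0$ and $s\ge1$, with probability at least $1-e^{-s}$,
\begin{equation}\label{e:local}
\max_{N\le n\le2N}\ \sup_{A\subset S,\ F_\mu(A)\le\rho}\big|F_{\mu_n}(A)^2-F_\mu(A)^2\big|\le C_0(\rho\sigma_s+\sigma_s^2).
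\end{equation}
View $T=\{A\subset S:F_\mu(A)\le\rho\}$ as a subset of $(\R^d)^k$ with the norm $\max_\ell|a_\ell|$. For $j\ge0$, let $T_j\subset T$ be a maximal set with pairwise distances greater than $2^{-j}D$. Comparing volumes gives $|T_j|\le(1+2^{j+1})^{kd}\le e^{2(j+1)kd}$.

To $A\in T_0$ attach the function $g=f_A^2$. To $A\in T_j$, $j\ge1$, attach $g=f_A^2-f_B^2$, where $B\in T_{j-1}$ is within $2^{1-j}D$ of $A$. Since $|f_A^2-f_B^2|=|f_A-f_B|(f_A+f_B)$, a function at level $j$ satisfies
\[
\|g\|_{L^2(\mu)}\le2^{2-j}D\rho,\qquad\sup_S|g|\le2^{2-j}D^2.
\]
Bernstein's inequality, in the maximal form given by Doob's inequality, states that with probability at least $1-2e^{-z}$,
\[
\max_{n\le2N}\Big|\sum_{i\le n}\Big(g(x_i)-\int g\,d\mu\Big)\Big|\le2\|g\|_{L^2(\mu)}\sqrt{Nz}+z\sup_S|g|.
\]
Use $z_j=s+4(j+1)kd$ at level $j$. The total failure probability is at most $2e^{-s}\sum_{j\ge0}e^{-2(j+1)}\le e^{-s}$. For $A\in\bigcup_jT_j$, the function $f_A^2$ is a sum of attached functions, at most one from each level. As $\bigcup_jT_j$ is dense in $T$, the left side of \eqref{e:local} is at most
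\[
\sum_{j\ge0}2^{2-j}\big(2D\rho\sqrt{z_j/N}+D^2z_j/N\big).
\]
This proves \eqref{e:local}.

Now put $\sigma=\sigma_t$ and $\rho_j=r+2^j\sigma$. Apply \eqref{e:local} with $(\rho,s)=(\rho_j,t+j)$ for every $j\ge1$. The total failure probability is at most $e^{-t}$, and $\sigma_{t+j}\le\sqrt{1+j}\,\sigma$. If $A,A'$ satisfy the hypotheses and $\rho_{j-1}<F_\mu(A)\le\rho_j$, then
\[
2^{j-2}\sigma\rho_j\le\rho_{j-1}^2-r^2\le F_\mu(A)^2-F_\mu(A')^2\le4C_0(1+j)\sigma\rho_j.
\]
So $j$ is bounded by an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $p=2(d+\log k+t)/N$. We may assume $p\le1$, since $\cE_n\le D$. Let $A_\star\subset K$ minimize $F_\mu$. For $a\in K$, the halfspace $\{x:\ip{x-a}u\ge-\e\}$ contains $C(u,\e)$. By Lemma \ref{l:hull}, with probability at least $1-ke^{d-Np/2}=1-e^{-t}$, every point of $A_\star$ is within $\omega(p)$ of $K_N$.

On this event, the projection $A'$ of $A_\star$ onto $K_N$ satisfies $F_\mu(A')\le r:=F_\mu^\star+\omega(p)$. It is feasible for every sample size $n\ge N$, so $F_{\mu_n}(A_n)\le F_{\mu_n}(A')$. Lemma \ref{l:erm} now gives \eqref{e:upper}.

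On $\cM(\alpha,L,\eta,D)$ we have $\omega(p)\le\max(1,D/\eta)(p/L)^{1/\alpha}$ for all $p>0$. Together with $\cE_n\le D$, this gives
\[
\PP\Big(\max_{N\le n\le2N}\cE_n>C'(t/N)^\beta\Big)\le2e^{-t},\qquad t\ge1.
\]
Integrating in $t$ bounds the expectation. The almost sure bound follows from the Borel--Cantelli lemma with $N=2^j$ and $t=2\log j$.
\end{proof}

\subsection{The lower bounds}
We first construct a measure whose objective grows linearly away from its minimizer. Write $e(\theta)=(\cos\theta,\sin\theta)$.

\begin{lem}\label{l:sharp}
Let $k,d\ge2$. There are a $d$-dimensional polytope $K$, a set $V=\{v_\ell\}_{\ell\in[k]}$ of $k$ distinct vertices of $K$, and a probability measure $\nu$ with bounded density and with support in the interior of $K$, such that
\[
F_\nu(A)^2-F_\nu(V)^2\ge c\,d_{2,\infty}(A,V)\qquad\text{for all }A\subset K.
\]
\end{lem}
\begin{proof}
We choose points $v_\ell,y_j$ in the first coordinate plane, and weights $w_j$.
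\begin{itemize}
\item For $k\ge3$, take $v_\ell=e(2\pi\ell/k)$, $y_j=s\,e((2j+1)\pi/k)$ with $\cos(\pi/k)<s<1$, and $w_j=1/k$ for $j\in[k]$.
\item For $k=2$, take $v_{1,2}=(\mp1,0)$, $y_{1,2}=(\mp2,-2)$, $y_3=(0,1)$, and $w=(2,2,11)/15$.
\end{itemize}
Let $K$ be the convex hull of these points and of the coordinate vectors $\pm\mathbf e_3,\ldots,\pm\mathbf e_d$. Each pair $(y_j,V)$ has a unique optimal vector $\lambda^j$. Put
\[
G_\ell=\sum_jw_j\lambda^j_\ell\Big(y_j-\sum_i\lambda^j_iv_i\Big).
\]
For $k\ge3$, $G_\ell$ is a positive multiple of $v_\ell$. For $k=2$, $G_{1,2}=(\mp4,3)/30$. In both cases, $v_\ell$ is the only maximizer of $\ip{G_\ell}\cdot$ among the points generating $K$. Hence $v_\ell$ is a vertex of $K$, and $\ip{G_\ell}{v_\ell-x}\ge c_1|v_\ell-x|$ on $K$ for some $c_1>0$.

Label $A\subset K$ so that $\rho:=d_{2,\infty}(A,V)=\max_\ell|a_\ell-v_\ell|$. As $(x,A)\to(y_j,V)$, the optimal vectors tend to $\lambda^j$. By \eqref{e:first}, there is therefore $\rho_0>0$ with the following property. If $\nu_1$ gives mass $w_j$ to the $\rho_0$-neighborhood of $y_j$, and these neighborhoods are disjoint, then
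\[
F_{\nu_1}(A)^2-F_{\nu_1}(V)^2\ge2\sum_\ell\ip{G_\ell}{v_\ell-a_\ell}-c_1\rho\ge c_1\rho\qquad\text{when }\rho\le\rho_0.
\]
Fix such a $\nu_1$ with bounded density and with support in the interior of $K$.

Let $\bar\nu$ be uniform on $V$. Since the $v_\ell$ are extreme points of $K$, $F_{\bar\nu}(A)=0$ forces $A=V$. By compactness, $F_{\bar\nu}(A)\ge c_2>0$ when $\rho\ge\rho_0$. For small $\delta>0$, obtain $\nu_0$ from $\bar\nu$ by spreading each atom uniformly over a ball in the interior of $K$, within distance $\delta$ of that atom. Put $\nu=(1-\tau)\nu_0+\tau\nu_1$.

On $\supp\nu_0$ we have $f_V\le\delta$, and so $f_A^2-f_V^2\ge-2\delta\rho$. Thus
\[
F_\nu(A)^2-F_\nu(V)^2\ge
\begin{cases}(\tau c_1-2\delta)\rho,&\rho\le\rho_0,\\
(1-\tau)(c_2-\delta)^2-\delta^2-\tau(\operatorname{diam}K)^2,&\rho\ge\rho_0.\end{cases}
\]
Choose $\tau$ small, and then $\delta$ small.
\end{proof}

For a $d$-dimensional polytope $P$, let $\xi_P$ be the probability measure on $P$ with density proportional to $\dist(x,\text{vertices of }P)^{\alpha-d}$. This construction commutes with homotheties. Near a vertex $z$, the polytope coincides with a cone, so $\xi_P(B(z,h))$ is a constant multiple of $h^\alpha$ for small $h$. Also, every cap of $P$ of height $h$ contains $P\cap B(z,h)$ for some vertex $z$. It is therefore enough to check the cap condition on these balls.

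\begin{proof}[Proof of Theorem \ref{t:lower}\textup{(i)} and \textup{(ii)}]
Take $K,V,\nu$ from Lemma \ref{l:sharp}, let $D\ge\operatorname{diam}K$, and put $\mu=(1-\tau)\nu+\tau\xi_K$. Since $|f_A^2-f_V^2|\le2D\,d_{2,\infty}(A,V)$ on $K$, the conclusion of the lemma persists for $\mu$, uniformly for all small $\tau$. Dividing it by $F_\mu(A)+F_\mu(V)\le2D$ gives
\begin{equation}\label{e:sharp}
F_\mu(A)-F_\mu^\star\ge c\,d_{2,\infty}(A,V),\qquad A\subset K.
\end{equation}
The measure $\mu$ satisfies the $\alpha$-cap condition with parameters $c\tau$ and some fixed $\eta$. Fix an affine function $y$ that vanishes at $v_1$ and is positive on the rest of $K$. Then $y(x)\asymp|x-v_1|$ on $K$, and
\[
m(\e):=\mu\{y<\e\}=c_3\tau\e^\alpha\qquad\text{for }\e\le\e_0,
\]
where $c_3,\e_0>0$ do not depend on $\tau$.

\emph{A single measure.} Since $A_N\subset K_N$, \eqref{e:sharp} gives $\cE_N\ge c\min_{i\le N}y(x_i)$. The variables $U_i=m(y(x_i))$ are iid uniform on $[0,1]$, and $m(\e)\le C\e^\alpha$ for all $\e$. Hence $\cE_N\ge c(\min_{i\le N}U_i)^{1/\alpha}$. This gives the first claim of (ii). The second follows from the law $\limsup_NN\min_{i\le N}U_i/\log\log N=1$ a.s.\ \cite{RS}.

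\emph{The term $(t/(LN))^{1/\alpha}$.} For small $\e$, put
\[
K'=K\cap\{y\ge\e\},\qquad P_\e=K\cap\{\e\le y\le2\e\},\qquad\mu'=\mu|_{K'}+m(\e)\xi_{P_\e}.
\]
The support of $\mu'$ is $K'$, and $P_\e$ is a homothetic copy, with ratio $\e$, of a fixed polytope.

We check that $\mu'(B(z,h))\ge c\tau h^\alpha$ for every vertex $z$ of $K'$ and all $h\le\eta$, after decreasing $\eta$ if necessary. If $z$ is a vertex of $K$, the bound is inherited from $\mu$. Otherwise $z$ is a vertex of $P_\e$. Choose $C_1$ so that $K\cap\{y\le2\e\}\subset B(v_1,C_1\e/2)$. For $h\le C_1\e$, scaling gives
\[
\mu'(B(z,h))\ge c\,m(\e)(h/\e)^\alpha\ge c\tau h^\alpha.
\]
For $h\ge C_1\e$, the ball $B(z,h)$ contains $B(v_1,h/2)$, which has the same mass under $\mu'$ as under $\mu$. So, taking $\tau$ to be a suitable constant multiple of $L$, both measures belong to $\cM(\alpha,L,\eta,D)$. Their densities have the properties stated in (i).

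Let $A$ be any pointset, and let $A'$ be its projection onto $K'$. Then $d_{2,\infty}(A',V)\ge c\e$, so \eqref{e:lip} and \eqref{e:sharp} give
\[
\cL_\mu(A)+\cL_{\mu'}(A)\ge F_\mu(A)-F_\mu^\star+d_{2,\infty}(A,A')\ge F_\mu(A')-F_\mu^\star\ge c\e.
\]
Choose $\e$ so that $m(\e)=t/(2N)$. This is possible when $t\le cLN$, and then $\e\asymp(t/(LN))^{1/\alpha}$. Both $\mu^{\otimes N}$ and $\mu'^{\otimes N}$ dominate $(\mu|_{K'})^{\otimes N}$, whose mass is $(1-m(\e))^N\ge e^{-t}$. Under one of the two measures, the loss of $\hat A$ is therefore at least $c\e/2$ with probability at least $e^{-t}/2$.

\emph{The term $\sqrt{t/N}$.} We use a set $S$ of $k-1$ points and two more points $z_\pm$, all in a plane. For $k\ge3$, they are the vertices of a regular $(k+1)$-gon, and $z_\pm$ are the two neighbors of one vertex. For $k=2$, take $S=\{0\}$ and $z_\pm=(\pm2,1)$. In each case a reflection preserves $S$ and exchanges $z_\pm$. Let $K$ now denote the convex hull of the $k+1$ points. There is $h>0$ such that
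\begin{equation}\label{e:tie}
\max_\pm f_A(z_\pm)\ge h\ \text{ whenever }S\subset A\subset K,\qquad f_{S\cup\{z_+\}}(z_-)^2<2h^2.
\end{equation}
For $k\ge3$, take $h=f_{S\cup\{z_+\}}(z_-)$ and note that $K=\co(S\cup\{z_+\})\cup\co(S\cup\{z_-\})$. For $k=2$, take $h=2$ and note that $\co A$ lies on one side of the vertical axis.

For $|\theta|\le1/4$, let $\nu_\theta$ spread mass $1-\tau$ evenly over $S$ and give mass $\tau(\frac12\pm\theta)$ to $z_\pm$. We claim that, for small $\tau$, every minimizer of $F_{\nu_0}$ in $K$ has $f_A(z_+)\ne f_A(z_-)$. If not, let $\tau\to0$ along minimizers with equality, and compare them with $S\cup\{z_+\}$. A limit point $A$ has $S\subset\co A$, and hence $S\subset A$. It also has $f_A(z_+)=f_A(z_-)<h$, which contradicts \eqref{e:tie}.

Fix such a $\tau$ and a minimizer, and let $\Delta=|f_A(z_+)^2-f_A(z_-)^2|>0$ for this minimizer. Testing it and its mirror image gives $(F^\star_{\nu_{\pm\theta}})^2\le(F^\star_{\nu_0})^2-\tau\theta\Delta$ for $\theta>0$. For every $A\subset K$, on the other hand,
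\[
F_{\nu_\theta}(A)^2+F_{\nu_{-\theta}}(A)^2=2F_{\nu_0}(A)^2\ge2(F^\star_{\nu_0})^2.
\]
After projecting onto $K$, we conclude that $\cL_{\nu_\theta}(A)+\cL_{\nu_{-\theta}}(A)\ge c\theta$ for every pointset $A$.

Every vertex of $K$ carries mass bounded below, so $\nu_{\pm\theta}\in\cM(\alpha,L_0,\eta,D)$ for suitable constants. Also $\mathrm{KL}(\nu_\theta,\nu_{-\theta})\le C\theta^2$. Take $\theta=\sqrt{t/(CN)}$. The inequality $P(E)+Q(E^c)\ge\frac12e^{-\mathrm{KL}(P,Q)}$ \cite[Section 2.4]{Tsy} shows that, under one of the two measures, the loss is at least $c\theta/2$ with probability at least $e^{-t}/4$.

To obtain (i), use the construction that corresponds to the larger of the two terms. For $\alpha\ge2$, this is always the first one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}\textup{(iii)}]
In this proof, $c$ does not depend on $d$. Take $K^0,V,\nu$ from Lemma \ref{l:sharp} in the plane, and take $y$ as above. Let $m=d-2$ and write $x=(x',x'')\in\R^2\times\R^m$. For small $H>0$, let $v_H$ be the point of $[v_1,v_2]$ at distance $H$ from $v_1$. Put
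\[
z_i=\Big(v_H,\ \mathbf e_i-\frac1m\sum_j\mathbf e_j\Big),\qquad i\in[m].
\]
Let $\zeta$ be the law of $v_1+s(z_i-v_1)$, where $i$ is uniform on $[m]$ and, independently, $s^\alpha$ is uniform on $[0,1]$. Let $L=c_4m/(NH^\alpha)$. Define $\mu$ by giving weight $\tau=2L(2H)^\alpha$ to $\zeta$, weight $L$ to each $z_i$ and to each vertex of $K^0$ other than $v_1$, and the remaining weight to $\nu$. Then $W_2(\mu,\nu)\to0$ as $N\to\infty$.

The cap condition with $\eta=1$ needs checking only for directions $u$ that are maximized at $v_1$. For such $u$, the numbers $\ip{v_1-z_i}u$ are nonnegative and have mean at most $H$. At least half of them are therefore at most $2H$. So a cap of height $\e\le2H$ has mass at least $\frac\tau2(\e/2H)^\alpha=L\e^\alpha$, and a higher cap contains some $z_i$.

Let $s_j$ be the parameters of the samples drawn from $\zeta$. We have $\E\sum_j1/s_j=N\tau\alpha/(\alpha-1)\le m/2$ if $c_4=c_4(\alpha)$ is small. Thus $\sum_j1/s_j\le m$ with probability at least $1/2$. We work on this event.

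Write $a\in K_N$ as a convex combination of the samples. Let $w_0$ be the total weight of the planar samples; these satisfy $y\ge c$. Let $b_i$ be the sum of weight times parameter $s$ over the samples on the edge $(v_1,z_i]$, where $s=1$ at $z_i$. Let $\bar b$ be the mean of the $b_i$. Then $a''=(b_i-\bar b)_{i\in[m]}$, and
\[
y(a')\ge cH(w_0+m\bar b),\qquad1-w_0\le\Big(m+\sum_j\frac1{s_j}\Big)\max_ib_i\le2m(\bar b+|a''|).
\]
Hence every $a\in K_N$ satisfies $|a'-v_1|\ge cH$ or $|a''|\ge1/(8m)$.

Let $A\subset K_N$ have planar projection $A'$. If $d_{2,\infty}(A',V)\ge cH$, then $F_\nu(A)\ge F_\nu(A')\ge F_\nu(V)+cH$ by Lemma \ref{l:sharp}. Otherwise, the point $a_1$ matched with $v_1$ has $|a_1''|\ge1/(8m)$. We claim that then $F_\nu(A)\ge F_\nu(V)+H$, provided $H$ is small in terms of $d$.

If the claim fails, letting $H\to0$ produces $A$ with $A'=V$, $a_1''\ne0$ and $F_\nu(A)\le F_\nu(V)$. It has $a_\ell''=0$ for $\ell\ge2$, since the $v_\ell$ are extreme in $K^0$. For planar $x$,
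\[
f_A(x)^2=\min_\lambda\Big(\Big|x-\sum_\ell\lambda_\ell v_\ell\Big|^2+\lambda_1^2|a_1''|^2\Big).
\]
So, for $\nu$-almost every $x$, some optimal vector for $(x,V)$ has $\lambda_1=0$. Replacing $v_1$ by $v_2$ then leaves $F_\nu(V)$ unchanged, which contradicts Lemma \ref{l:sharp}.

Fix such an $H$. By \eqref{e:lip}, $\cE_N\ge cH-2W_2(\mu,\nu)$. For large $N$, this is at least $c'(d/(LN))^{1/\alpha}$.
\end{proof}

\section{Example: the uniform measure on the unit disk}\label{s:disk}
This section proves Theorem \ref{t:disk}. Constants may depend on $k$. Put $J=F_\mu^2$, $J_N=F_{\mu_N}^2$ and $J^\star=(F_\mu^\star)^2$. Since $J^\star>0$, we have $\cE_N\asymp J(A_N)-J^\star$.

Let $e_j(\theta)=e(\theta+2\pi j/k)$ and $P_\theta=\{e_j(\theta)\}_{j\in[k]}$. By \cite[Section 3]{OWXZ}, the minimizers of $J$ in $\D$ are exactly the sets $P_\theta$. For $A\subset\D$, define
\[
Q(A,\theta)=\min_\sigma\max_j\big(1-\ip{a_{\sigma(j)}}{e_j(\theta)}\big),\qquad Q(A)=\min_\theta Q(A,\theta).
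\]
For $a\in\D$ and a unit vector $u$, we have $1-\ip au=\frac12(1-|a|^2)+\frac12|a-u|^2$. In particular,
\begin{equation}\label{e:Qd}
d_{2,\infty}(A,P_\theta)^2\le2Q(A,\theta).
\end{equation}

\begin{lem}\label{l:growth}
For all $A\subset\D$, we have $c_0Q(A)\le J(A)-J^\star\le CQ(A)$, where $c_0>0$.
\end{lem}
\begin{proof}
By compactness and rotation invariance, it suffices to treat $A$ near $P_0$. Write $a_j=(1-h_j)b_j$ with $|b_j|=1$, and let $\beta_j$ be the angle from $b_j$ to $b_{j+1}$. Since $1-(1-h)\cos s\asymp h+s^2$ for small $h\ge0$ and small $s$,
\[
Q(A)\asymp\max_jh_j+\max_j(\beta_j-2\pi/k)^2.
\]
For $B=\{b_j\}$ we have $J(B)=\sum_jI(\beta_j)$, where
\[
I(\beta)=\frac2\pi\int_{\cos(\beta/2)}^1\big(s-\cos(\beta/2)\big)^2\sqrt{1-s^2}\,ds.
\]
As a function of $\cos(\beta/2)$, this has negative first derivative and positive second derivative. Hence $I''>0$ on $(0,\pi)$. Since $\sum_j\beta_j=2\pi$, we get $J(B)-J^\star\asymp\max_j(\beta_j-2\pi/k)^2$.

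By \eqref{e:lip}, $J(A)-J(B)\le C\max_jh_j$. For the reverse bound, \eqref{e:first} gives
\[
J(A)-J(B)\ge2\sum_jh_j\int\lambda_j(x)\Big\langle x-\sum_i\lambda_i(x)b_i,\ b_j\Big\rangle d\mu(x),
\]
where $\lambda(x)$ is optimal for $(x,A)$. Let $A\to P_0$. For $x\in\co P_0$, the integrand tends to zero. For $x\notin\co P_0$, the vector $\lambda(x)$ tends to the unique optimal vector for $(x,P_0)$. The limiting integrand vanishes outside the two circular segments adjacent to $e_j(0)$. On these segments it equals $\lambda_j(x)f_{P_0}(x)\cos(\pi/k)$, which is positive almost everywhere. By dominated convergence, each integral is bounded below for $A$ near $P_0$.
\end{proof}

Two random functions of the orientation govern the problem:
\[
g_N(\theta)=J_N(P_\theta)-J^\star,\qquad Q_N(\theta)=\max_j\min_{i\le N}\big(1-\ip{x_i}{e_j(\theta)}\big).
\]
Thus $Q_N(\theta)\le\e$ means that each of the $k$ caps $C(e_j(\theta),\e)$ contains a sample. Choose $\hat\theta$ with $Q(A_N,\hat\theta)=Q(A_N)$. Since $A_N\subset K_N$, we have $Q_N(\hat\theta)\le Q(A_N)$.

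\begin{lem}\label{l:proc}
With probability tending to one,
\begin{equation}\label{e:basic}
g_N(\hat\theta)+\frac{c_0}2Q(A_N)\le g_N(\theta)+CQ_N(\theta)+C\frac{\log N}N\qquad\text{for all }\theta.
\end{equation}
Moreover, the Lipschitz constant $\Lambda_N$ of $g_N'$ is $O_P(N^{-1/2})$.
\end{lem}
\begin{proof}
Let $Z_N=J_N-J$. Apply Hoeffding's inequality to all pairs in a $1/N$-net of $\D^k$. With probability tending to one, for all $A,B\subset\D$,
\[
|Z_N(A)-Z_N(B)|\le Cd_{2,\infty}(A,B)\sqrt{\log N/N}+C/N.
\]
Take $B=P_\theta$ and use \eqref{e:Qd} to get
\[
|Z_N(A)-g_N(\theta)|\le\frac{c_0}2Q(A,\theta)+C\frac{\log N}N.
\]
Together with Lemma \ref{l:growth}, this bounds $J_N(A_N)-J^\star$ from below, using $\hat\theta$. It also bounds $J_N(A)-J^\star$ from above when $A$ consists of $k$ samples with $Q(A,\theta)\le Q_N(\theta)$. Since $J_N(A_N)\le J_N(A)$, we obtain \eqref{e:basic}.

For $x=re(\phi)\in\D$,
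\begin{equation}\label{e:psi}
f_{P_\theta}(x)^2=\sum_j\big(\ip x{e_j(\theta+\pi/k)}-\cos(\pi/k)\big)_+^2=:\psi(r,\theta-\phi).
\end{equation}
The first derivative in $\theta$ is Lipschitz. The second is a sum of $k$ terms, each the indicator of a halfplane times a quadratic polynomial in $x$ with bounded coefficients. Its $\mu$-integral is zero. So $\Lambda_N$ is at most a constant times the largest of the quantities
\[
\sup_H\Big|\int_Hq\,d(\mu_N-\mu)\Big|,
\]
where $H$ ranges over halfplanes and $q$ is a monomial of degree at most two. Halfplanes form a VC class. By symmetrization, contraction and the VC bound \cite[Chapters 6 and 8]{Ver}, each of these quantities has expectation $O(N^{-1/2})$.
\end{proof}

Put $\Gamma_N(\theta)=g_N(\theta)-\min g_N$. Taylor's formula gives
\begin{equation}\label{e:taylor}
g_N'(\theta)^2\le2\Lambda_N\Gamma_N(\theta),\qquad\Gamma_N(\theta+s)\le2\Gamma_N(\theta)+\Lambda_Ns^2.
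\end{equation}

\begin{proof}[Proof of Theorem \ref{t:disk}]
Let $\e_N=N^{-\gamma}$. The exponent $\gamma$ is chosen so that
\begin{equation}\label{e:balance}
N^{1/4}\big(N\e_N^{3/2}\big)^k=1.
\end{equation}

\emph{Upper bound.} Fix a large $M$ and put $\e=M\e_N$. Write $x_i=r_ie(\phi_i)$ and $\mathcal I=\{i\le N:r_i>1-\e\}$. Let $\mathcal G$ be the $\sigma$-field generated by all the radii and by the angles $\phi_i$ with $i\notin\mathcal I$. Given $\mathcal G$, the remaining angles are iid uniform.

We first show that these angles have little effect on $g_N$. Let $\bar\psi(r)$ be the angular mean of $\psi(r,\cdot)$, and put
\[
\tilde g_N(\theta)=\frac1N\sum_{i\in\mathcal I}\big(\psi(r_i,\theta-\phi_i)-\bar\psi(r_i)\big).
\]
Given $\mathcal G$, $\tilde g_N'(\theta)$ is a sum of $|\mathcal I|$ independent centered terms of size $O(1/N)$. Also $\tilde g_N$ has mean zero in $\theta$. Therefore
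\[
\E\|\tilde g_N\|_\infty\le\E\int_0^{2\pi}|\tilde g_N'|\,d\theta\le C\sqrt{\e/N}=o(\e_N).
\]
The function $g_N-\tilde g_N$ is $\mathcal G$-measurable. Let $\theta_0$ be a $\mathcal G$-measurable minimizer of it, so that $\Gamma_N(\theta_0)\le2\|\tilde g_N\|_\infty$. Put $\theta_i=\theta_0+i\sqrt\e$ for $1\le i\le m=\lfloor N^{1/4}\rfloor$. By \eqref{e:taylor},
\begin{equation}\label{e:window}
\max_{i\le m}\Gamma_N(\theta_i)\le4\|\tilde g_N\|_\infty+\Lambda_NN^{1/2}\e=O_P(\e_N).
\end{equation}

Next we find $i$ with $Q_N(\theta_i)\le2\e$. With probability tending to one, $|\mathcal I|\ge N\e$. Select $k$ disjoint groups of $n=\lfloor N\e/k\rfloor$ indices from $\mathcal I$. Let $E_i$ be the event that, for every $j$, some angle in group $j$ lies in the arc of length $\sqrt\e$ starting at $\theta_i+2\pi j/k$. On $E_i$ we have $Q_N(\theta_i)\le1-(1-\e)\cos\sqrt\e\le2\e$.

Let $p_0=\sqrt\e/(2\pi)$. Given $\mathcal G$, a group hits a prescribed arc with probability $p_1=1-(1-p_0)^n$. For large $N$ we have $p_1\ge cN\e^{3/2}$, because $N\e^{3/2}\to0$. For fixed $j$ the arcs are disjoint, because $m\sqrt\e\to0$. A group hits two prescribed disjoint arcs with probability
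\[
1-2(1-p_0)^n+(1-2p_0)^n\le p_1^2.
\]
So the events $E_i$ have conditional probability $p_1^k$ and pairwise nonpositive covariances. By Chebyshev's inequality and \eqref{e:balance}, none of them occurs with probability at most $1/(mp_1^k)\le CM^{-3k/2}$.

Since $M$ is arbitrary, \eqref{e:basic} and \eqref{e:window} yield
\begin{equation}\label{e:tight}
\Gamma_N(\hat\theta)+Q(A_N)=O_P(\e_N).
\end{equation}
By Lemma \ref{l:growth} and \eqref{e:Qd}, this proves both upper bounds in the theorem.

\emph{Lower bound.} Fix $\delta_0>0$. By \eqref{e:taylor}, \eqref{e:tight} and Lemma \ref{l:proc}, there is $M$ such that, for large $N$ and outside an event of probability $\delta_0$,
\[
|g_N'(\theta)|\le s:=MN^{-1/4}\e_N^{1/2}\qquad\text{whenever }|\theta-\hat\theta|\le\e_N^{1/2}.
\]
Let $\e=\delta\e_N$ with $0<\delta<1$. Take a deterministic grid $\Theta$ on the circle with mesh at most $\sqrt\e$ and with $|\Theta|\le C\e^{-1/2}$. If $Q(A_N)\le\e$, then $Q_N(\hat\theta)\le\e$. Outside the exceptional event, the grid point $\theta$ nearest to $\hat\theta$ then satisfies
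\begin{equation}\label{e:both}
Q_N(\theta)\le3\e\qquad\text{and}\qquad|g_N'(\theta)|\le s.
\end{equation}

We bound the probability of \eqref{e:both} for a fixed $\theta$. The first condition requires $k$ distinct samples to lie in $k$ disjoint caps, each of mass at most $C\e^{3/2}$. There are at most $N^k$ choices of the indices. Condition on the chosen samples. By \eqref{e:psi}, $Ng_N'(\theta)$ is then a constant plus a sum of $N-k$ iid bounded variables. Their law is nondegenerate and does not depend on $\theta$ or $N$. By the Berry--Esseen theorem, the second condition has conditional probability at most $C(\sqrt Ns+N^{-1/2})\le C\sqrt Ns$.

Summing over $\Theta$ and using \eqref{e:balance}, we get, for large $N$,
\[
\PP\big(Q(A_N)\le\delta\e_N\big)\le\delta_0+C\e^{-1/2}(N\e^{3/2})^k\sqrt Ns=\delta_0+CM\delta^{(3k-1)/2}.
\]
Let $\delta\to0$ and then $\delta_0\to0$. Lemma \ref{l:growth} completes the proof.
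\end{proof}

\section{Proof of Theorems \ref{t:cons} and \ref{t:unb} for probability measures with unbounded support}\label{s:unb}

\begin{proof}[Proof of Theorem \ref{t:cons}]
Almost surely, $\mu_N\to\mu$ weakly and the second moments converge. Hence $W_2(\mu_N,\mu)\to0$ \cite[Theorem 6.9]{Vil}. Almost surely, the samples also form a dense subset of $\supp\mu$. On this event, $\dist(a,K_N)\to0$ for every $a\in K$.

Fix $A\subset K$ and let $A^{(N)}$ be its projection onto $K_N$. Inequality \eqref{e:lip} gives $|F_{\mu_N,\kappa}-F_{\mu,\kappa}|\le W_2(\mu_N,\mu)$ on all pointsets. Therefore
\[
F_{\mu,\kappa}(A_N)\le F_{\mu,\kappa}(A^{(N)})+2W_2(\mu_N,\mu)\longrightarrow F_{\mu,\kappa}(A).
\]
Since $A_N\subset K$, this proves (i).

We have $\dist(0,\co A_N)\le F_\mu(A_N)+\||x|\|_{L^2(\mu)}$, so $\dist(0,\co A_N)$ is bounded. If $\kappa>0$ or $K$ is compact, the diameter of $A_N$ is bounded too. The sequence $A_N$ is then bounded, and by (i) each of its cluster points is a minimizer. This proves (iii).

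For (ii), the Arzel\`a--Ascoli theorem shows that every subsequence of $f_{A_N}$ has a further subsequence converging locally uniformly. The limit $f$ is convex and $1$-Lipschitz. Put $S=\{f=0\}$. For each $x$, the nearest points to $x$ in $\co A_N$ have a cluster point, and it lies in $S$ at distance $f(x)$ from $x$. Hence $f=\dist(\cdot,S)$ and $S\in\mathcal P$.

Along any convergent sequence of sets, the distance functions are bounded by $|x|+C$. So $F_\mu$ is continuous on $\mathcal P$ by dominated convergence. It follows that $\inf_{\mathcal P}F_\mu=F_\mu^\star$, and (i) gives $F_\mu(S)=F_\mu^\star$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pca}]
Let $W$ be the claimed limit. It belongs to $\mathcal P$, because large simplices exhaust it. By Theorem \ref{t:cons}(ii), it suffices to show that $W$ is the only minimizer.

Affine independence is an open condition, so every $S\in\mathcal P$ lies in an affine subspace $W'$ of dimension $\min(k-1,d)$. The variational characterization of principal components gives $F_\mu(S)\ge F_\mu(W')\ge F_\mu(W)$, and the last inequality is strict unless $W'=W$.

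Suppose that $S\subset W$ and $F_\mu(S)=F_\mu(W)$. By Pythagoras' theorem, the orthogonal projection onto $W$ maps $\mu$-almost every point into $S$. The preimage of $S$ is closed and convex, so it contains $K=\R^d$. Thus $S=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unb}]
We may assume that the compact set $T(p)$ is nonempty. Let $A'\subset T(p)$ attain the infimum. By Lemma \ref{l:hull} with $\e=0$, we have $A'\subset K_N$ with probability at least $1-e^{-t}$.

Let $\mu^R$ be the image of $\mu$ under the projection onto $B(0,R)$. Then $W_2(\mu,\mu^R)\le\delta:=\|(|x|-R)_+\|_{L^2(\mu)}$. Apply Lemma \ref{l:erm} to $\mu^R$ and the projected samples, with $S=B(0,R)$ and $r=F_\mu(A')+\delta$. Except with probability $N\mu\{|x|>R\}$, the projection moves no sample. On the intersection of the three events, $A_N,A'\subset B(0,R)$, and
\[
F_\mu(A_N)\le F_{\mu^R}(A_N)+\delta\le r+CR\sqrt{(kd+t)/N}+\delta.\qedhere
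\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gauss}]
As $s\to\infty$, the three quantities $\mu\{|x|>s\}$, $\int(|x|-s)_+^2d\mu$ and $\int(\ip xu-s)_+^2d\mu$, with $|u|=1$, are each $e^{-(1+o(1))s^2/2}$.

Use Theorem \ref{t:unb} with $t=\log N$ and $R=2\sqrt{\log N}$. The region $T(p)$ is a centered ball of radius $q=(1+o(1))\sqrt{2\log N}$. It contains a pointset whose convex hull contains $B(0,\varrho q)$, so the infimum is at most $N^{-\varrho^2/2+o(1)}$. The other two terms are at most $N^{-1/2+o(1)}$.

Conversely, fix $\delta>0$ and put $s=\sqrt{2(1+\delta)\log N}$. With probability tending to one, $K_N\subset B(0,s)$. By the definition of $\varrho$, $\co A_N$ then lies in a halfspace $\{x:\ip xu\le\varrho s\}$. Hence $F_\mu(A_N)^2\ge N^{-(1+\delta)\varrho^2+o(1)}$.
\end{proof}

\section{Discussion}\label{s:disc}
The excess of archetypal analysis has two sources. The sample hull may miss the optimal archetypes, and the empirical objective fluctuates. Under the $\alpha$-cap condition these cost $N^{-1/\alpha}$ and $N^{-1/2}$, and Theorem \ref{t:lower} shows that no estimator avoids either cost. On the disk the two effects interact. The fluctuations confine the orientation to a window with about $N^{1/4}$ distinguishable positions, and the method finds the one best served by the sample hull. For unbounded supports, a penalty is needed only if one wants the vertices to stay bounded.

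Some questions remain open. We have not determined the best dependence of the second term of \eqref{e:upper} on $k$ and $d$. Theorem \ref{t:lower}(iii) concerns $A_N$ only, and a different estimator might depend better on the dimension. Finally, Theorem \ref{t:disk} gives the exact order of $\cE_N$ but not a limit law. It would be interesting to find this law, and the corresponding exponents for balls in higher dimensions.

\end{document}
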